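\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Asymptotic profile and exact decay rate of the fast diffusion equation with critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge3$, $m=(n-2)/n$, and let $u$ solve $u_t=\Delta u^m$ in $\R^n\times(0,\infty)$ with a bounded initial value $u_0\ge0$ of finite mass $M>0$. Without any symmetry or decay assumption we prove that $u(\ell(t)z,t)/\|u(\cdot,t)\|_\infty$ converges uniformly to $(1+|z|^2)^{-n/2}$ as $t\to\infty$, for a suitable scale $\ell(t)$. When $u_0$ has compact support we prove that
$\|u(\cdot,t)\|_\infty\sim C_nM\rho^{-n}S^{-1-\frac{n^2}{2(n-2)}}e^{-nS}$,
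where $S=c_nM^{-\frac2{n-2}}t^{\frac n{n-2}}$, the constants $c_n$, $C_n$ are explicit, and $\rho$ is a length which depends only on the set $\{u_0>0\}$. In this case we also determine $u$ up to a relative error which tends to zero uniformly on $\R^n$. When $u_0\sim K|x|^{-n-k}$ at infinity, the same rate holds with $\rho$ replaced by a multiple of $(KS/M)^{1/k}$. The leading term of $\log\|u(\cdot,t)\|_\infty$ is due to Galaktionov, Peletier and V\'azquez.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The large time behaviour of nonnegative finite mass solutions of the fast diffusion equation
\begin{equation}\label{fde}
u_t=\Delta u^m\quad\mbox{in }\R^n\times(0,\infty),\qquad u(\cdot,0)=u_0,\qquad n\ge3,
\end{equation}
has been studied for a long time. For $(n-2)/n<m<1$ these solutions approach the source solution with the same mass \cite{FK}. For $0<m<(n-2)/n$ the bounded ones vanish in finite time, and extinction profiles were obtained in \cite{GP} and \cite{PS}. The books \cite{DK} and \cite{V1} give an account of both ranges. This paper is about the exponent which separates them,
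\begin{equation}\label{mc}
m=\frac{n-2}{n}.
\end{equation}
Here mass is still conserved \cite{BC2}, but there is no source solution \cite{BF}.

We write $N=n-2$, $p=1/m=n/N$, $\omega=|S^{n-1}|$, $M=\int u_0\,dx$, and
\begin{equation}\label{S}
S(t)=\frac{N^2}{n}\left(\frac{2N\omega}{nM}\right)^{2/N}t^{n/N},\qquad
A(t)=\frac{NM}{2\omega S(t)}.
\end{equation}
A solution $v$ of
\begin{equation}\label{ell}
\Delta v^m+\alpha v+\beta x\cdot\nabla v=0
\end{equation}
gives the forward self-similar solution $t^{-\alpha}v(xt^{-\beta})$ when $\alpha=(2\beta-1)/(1-m)$, and the eternal solution $e^{-\alpha t}v(xe^{-\beta t})$ when $\alpha=2\beta/(1-m)$. Under \eqref{mc} there are explicit eternal solutions,
\begin{equation}\label{bar}
B\,(\ell_0^2e^{2\beta t}+|x|^2)^{-n/2},\qquad \beta=NB^{m-1},\quad B>0,\ \ell_0>0,
\end{equation}
which have infinite mass. Convergence to \eqref{bar} for data trapped between two such solutions is studied in \cite{BBDGV}.

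For finite mass, J.R.~King \cite{K} found by formal matched asymptotics that the solution splits into an inner and an outer region. V.A.~Galaktionov, L.A.~Peletier and J.L.~V\'azquez \cite{GPV}, working with radially symmetric data, proved that the outer region is governed by a first order conservation law and that
\begin{equation}\label{gpv}
\log\|u(\cdot,t)\|_\infty=-(n+o(1))S(t)\quad\mbox{as }t\to\infty.
\end{equation}
As far as we know this has remained the best result. It determines the size of $u$ only up to a factor $\exp(o(t^{n/N}))$. It leaves open both the decay rate and the shape of $u$ in the region where $u$ is comparable to its maximum.

We solve these two problems, without symmetry. For every $0\le u_0\in L^1\cap L^\infty$ with $M>0$ we prove that there is a function $\ell(t)$ with $\log\ell(t)\sim S(t)$ such that
\begin{equation}\label{prof}
\frac{\ell(t)^n}{A(t)}\,u(\ell(t)z,t)\to(1+|z|^2)^{-n/2}\quad\mbox{uniformly on }\R^n\mbox{ as }t\to\infty.
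\end{equation}
Moreover
\begin{equation}\label{rel}
u(x,t)=(1+o(1))\left(\frac{2N^2t}{n\,(\ell(t)^2+|x|^2)\log(\ell(t)^2+|x|^2)}\right)^{n/2}
\end{equation}
uniformly in $|x|\le\ell(t)^\Lambda$ for any $\Lambda>1$. When $u_0$ has compact support we prove that \eqref{rel} holds uniformly on $\R^n$ and that
\begin{equation}\label{rate}
\ell(t)\sim e^{-\gamma_n}\rho\,S^{\frac n{2N}}e^{S},\qquad
\|u(\cdot,t)\|_\infty\sim\frac{NMe^{n\gamma_n}}{2\omega\rho^{n}}\,S^{-1-\frac{n^2}{2N}}e^{-nS},
\end{equation}
where $S=S(t)$ and
\[
\gamma_n=\frac12\int_0^1\frac{1-z^{(n-4)/2}}{1-z}\,dz.
\]
The number $\rho=\rho(E)$ is a kind of capacity radius of $E=\{u_0>0\}$, defined in Theorem \ref{cap}. Thus two compactly supported initial values with the same mass and the same positivity set produce solutions whose ratio tends to $1$ uniformly, however differently the mass is distributed. When
\begin{equation}\label{tail}
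\lim_{|x|\to\infty}|x|^{n+k}u_0(x)=K\quad\mbox{for some }k>0,\ K>0,
\end{equation}
we prove \eqref{rate} with $\rho=c_{n,k}(KS/M)^{1/k}$. So the profile is universal, but the power of $t$ in the rate is not.

Our starting point is an idea of S.Y.~Hsu \cite{H}. For radial solutions of \eqref{ell}, Hsu replaced the phase plane by a first order linear equation for $v+\frac{1-m}2rv'$. An integrating factor gives the sign of this function, that is, the monotonicity of $r^2v^{1-m}$. A second equation of the same kind then gives the exact logarithmic behaviour of $r^2v^{1-m}$ for the eternal profiles with $m<(n-2)/n$. We use the idea twice at the exponent \eqref{mc}. For the singular forward profiles which describe $u$ as $t\to0$ the sign is negative, and the method yields three terms of the expansion at infinity. These turn into the three factors $e^S$, $S^{n/2N}$, $\rho$ of $\ell(t)$. For the profile of \eqref{bar} the sign is positive, and this is what makes our barriers strict. The barriers are built from a second solution with twice the mass. That solution is still in its outer regime at $|x|=\ell(t)$, and we show that the extra mass has almost no effect further out.

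Some other ingredients are also borrowed. The use of Newtonian potentials goes back to M.~Pierre \cite{P}; see also \cite{KM}. The first term of the expansion in Theorem \ref{cap} is known from the work of L.~V\'eron \cite{Ve}. Solutions with infinite initial value on a set were studied for $m>(n-2)/n$ in \cite{CV}. Composing a wave profile with a phase function is a standard device for reaction-diffusion fronts \cite{FM}, \cite{C}.

Section 1 contains the first order estimates. In section 2 we find the exact decay rate of the forward profiles. We prove \eqref{prof} and \eqref{rel} in section 3, and \eqref{rate} in section 4. From now on \eqref{mc} holds and $u$ is the solution of \eqref{fde} with $0\le u_0\in L^1\cap L^\infty$, $M>0$. We set
\[
r=|x|,\qquad s=\log r,\qquad\theta=x/r,\qquad \mu=\frac M{N\omega},\qquad a=\left(\frac{N^2}{n}\right)^{N/2}.
\]

\section{Potentials and first order decay estimates}

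This section describes $u$ on the scale $s\approx S(t)$. We use the following known facts.
\begin{itemize}
\item[(F1)] The solution of \eqref{fde} is unique, is positive and smooth for $t>0$, and conserves mass. It depends monotonically and $L^1$-continuously on $u_0$, takes on continuous data locally uniformly, and is the increasing limit of the solutions with zero boundary values on large balls \cite{BC2}, \cite{HP}, \cite{DK}.
\item[(F2)] The function $t^{-n/2}u(x,t)$ is nonincreasing in $t$ \cite{BC1}.
\item[(F3)] If $u^\sharp$ has initial value $\|u_0\|_\infty\mathbf 1_{B_R}$ of mass $M$, then $\|u(\cdot,t)\|_\infty\le\|u^\sharp(\cdot,t)\|_\infty$ \cite{V3}.
\item[(F4)] If $u_0=0$ outside $B_R$, then $u(x,t)\ge u(x',t)$ whenever $|x'|\ge|x|+2R$. This is the Aleksandrov reflection principle, cf.\ \cite{V2}.
\end{itemize}

Let $\Phi=(-\Delta)^{-1}u$ and $\Phi_0=(-\Delta)^{-1}u_0$ be the Newtonian potentials. They are bounded and vanish at infinity. The function $\Phi_0-\Phi-\int_0^tu^m\,dt$ is harmonic in $x$, and its last term is in $L^p(\R^n)$. Hence it is zero. Thus $\Phi_t=-u^m$, and $\Phi$ solves
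\begin{equation}\label{pot}
\Delta Y+(-Y_t)^p=0,\qquad Y_t<0.
\end{equation}
A smooth $Y$ with $Y_t<0$ is a \emph{subsolution} if $\Delta Y+(-Y_t)^p\ge0$, and a \emph{supersolution} if the opposite inequality holds. We put
\[
V=r^Nu^m,\qquad\phi=r^N\Phi,\qquad\psi=r^N(\Phi_0-\Phi)=\int_0^tV\,dt,
\]
and note that
\[
\Delta(r^{-N}f)=r^{-n}\D f,\qquad\D f=f_{ss}-Nf_s+\Delta_\theta f.
\]
By (F2),
\begin{equation}\label{dq}
\Big(\frac{t_1}{t_2}\Big)^{N/2}u^m(x,t_2)\le\frac{\Phi(x,t_1)-\Phi(x,t_2)}{t_2-t_1}\le\Big(\frac{t_2}{t_1}\Big)^{N/2}u^m(x,t_1)\quad\forall\,0<t_1<t_2,
\end{equation}
\begin{equation}\label{bc}
t^{-n/2}\psi\mbox{ is nonincreasing in }t,\qquad u^m\le\frac n{2t}(\Phi_0-\Phi)\le\frac n{2t}\Phi_0.
\end{equation}
The outer region will be described by the following functions, which do not depend on $M$:
\[
V_*(s,t)=a\,(t/s)^{N/2},\qquad\psi_*(s,t)=\frac{2a}nt^{n/2}s^{-N/2}=\mu\,(S(t)/s)^{N/2}.
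\]
From \eqref{S},
\begin{equation}\label{AS}
A(t)^m=V_*(S(t),t)=\frac{n\mu}{2t},\qquad S'(t)=NA(t)^{m-1}.
\end{equation}
Finally let $\nu\ge0$, let $X$ be a positive function of one variable, and let $q=X'$. The function
\begin{equation}\label{ans}
r^{-n}\left(\frac{N^2t}{nX(s+\nu\log t)}\right)^{n/2}
\end{equation}
solves $u_t=\Delta u^m$ if and only if
\begin{equation}\label{q}
q'-Nq=-N+\frac qX\Big(\frac n2q+N\nu\Big),
\end{equation}
and it is a supersolution if $\ge$ holds in \eqref{q}.

\begin{lem}\label{comp}
Let $\Omega$ be $\R^n$ or the exterior of a ball. Let $Y_1$ be a subsolution and $Y_2$ a supersolution of \eqref{pot} in $\Omega\times(0,T]$, both continuous on the closure. If $Y_1\le Y_2$ on the parabolic boundary and $Y_1-Y_2\to0$ uniformly as $|x|\to\infty$, then $Y_1\le Y_2$.
\end{lem}
\begin{proof}
Otherwise $Y_1-Y_2-\ve t$ has a positive maximum for some $\ve>0$. At that point $\Delta Y_1\le\Delta Y_2$ and $0<-\partial_tY_1<-\partial_tY_2$, which is impossible.
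\end{proof}

The next lemma is the upper bound in \eqref{gpv}. We include a short proof.

\begin{lem}\label{log}
As $t\to\infty$,
\[
\log\|u(\cdot,t)\|_\infty\le-(n+o(1))S(t),\qquad\log\|\Phi(\cdot,t)\|_\infty\le-(N+o(1))S(t).
\]
\end{lem}
\begin{proof}
Since $\|\Phi\|_\infty\le CM^{2/n}\|u\|_\infty^{N/n}$, only the first bound needs proof. By (F3) we may assume that $u_0$ has compact support, so that $r^N\Phi_0\to\mu$. By \eqref{bc}, $u(x,T)\le CT^{-p}(1+r^2)^{-n/2}$. Comparison with \eqref{bar} gives $\|u(\cdot,2T)\|_\infty\le CT^{-p}e^{-cT^p}$. In particular $\|u(\cdot,T)\|_\infty=o(A(T))$.

Fix $\kappa>1$. Define $\lambda>0$ by $(1+\lambda^2)^{n/2}=\kappa$ and $r_T$ by $\kappa A(T)r_T^{-n}=\|u(\cdot,T)\|_\infty$. Then $r_T\to\infty$. By \eqref{bc} and \eqref{AS}, for large $T$,
\[
u(x,T)\le\kappa A(T)\max(r_T,r)^{-n}\le\kappa^2A(T)(\lambda^2r_T^2+r^2)^{-n/2}.
\]
We compare again with \eqref{bar}, where now $\beta=\kappa^{-4/n}S'(T)$. Since $S'(T)=\kappa^{1-p}S'(\kappa T)$ and $S$ is convex,
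\[
\|u(\cdot,\kappa T)\|_\infty\le\kappa\lambda^{-n}\|u(\cdot,T)\|_\infty\exp\big(-n\kappa^{1-p-4/n}(S(\kappa T)-S(T))\big).
\]
Iteration gives $\log\|u(\cdot,t)\|_\infty\le-n\kappa^{1-p-4/n}S(t)+O(\log t)$. Now let $\kappa\to1$.
\end{proof}

\begin{lem}\label{cpt}
Let $u_0$ have compact support and let $\kappa>1$. As $s\to\infty$,
\[
\psi=(1+o(1))\min(\mu,\psi_*)\quad\mbox{uniformly in $\theta$ and $t>0$},
\]
and $V=(1+o(1))V_*$ uniformly in the region $s\ge\kappa S(t)$, $t>0$.
\end{lem}
\begin{proof}
Let $u_0=0$ outside $B_R$, let $0<\vartheta<1$, and let $X=\vartheta z^2/(z+\Lambda)$ with $z=s-\log R>0$. Then $q\le\vartheta$, $q'>0$ and $q^2/X\le4/\Lambda$. Hence for large $\Lambda$ the function \eqref{ans} with $\nu=0$ is a supersolution in $r>R$ which is infinite on $r=R$. Comparing with its time translates and using (F1), we get
\begin{equation}\label{sup}
V\le a\,t^{N/2}X(s)^{-N/2}\quad\forall r>R,\ t>0.
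\end{equation}
Since $\vartheta$ is arbitrary, $\psi\le(1+o(1))\psi_*$. Also $\psi\le r^N\Phi_0=\mu+o(1)$.

For the lower bound define $t_s$ by $\vartheta S(t_s)=s$. By Lemma \ref{log}, $\phi(s,\theta,t_s)\to0$, so $\psi(s,\theta,t_s)\to\mu$. Hence $\psi\ge\mu-o(1)$ for $t\ge t_s$. For $t\le t_s$, \eqref{bc} gives
\[
\psi\ge(t/t_s)^{n/2}(\mu-o(1))=(\vartheta^{N/2}-o(1))\psi_*.
\]
This proves the first assertion. The second follows by applying \eqref{dq} on $[(1-\eta)t,t]$ and $[t,(1+\eta)t]$, and then letting $\eta\to0$.
\end{proof}

\begin{lem}\label{outer}
Let $1<\kappa<\Lambda$. For general $u_0$ the following hold.
\begin{itemize}
\item[(i)] $V\ge(1-o(1))V_*$ as $s\to\infty$, uniformly in the region $s\ge\kappa S(t)$, $t>0$.
\item[(ii)] $\Phi\le Cr^{-N}+e^{-N\Lambda S(t)}$ for large $t$.
\item[(iii)] $\phi-(\mu-\psi_*)_+\to0$ as $t\to\infty$, uniformly for $S(t)/\Lambda\le s\le\Lambda S(t)$.
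\item[(iv)] As $t\to\infty$, uniformly for $\kappa S(t)\le s\le\Lambda S(t)$,
\[
V=(1+o(1))V_*,\qquad r\nabla_x\phi=N^{-1}V_*^p\,(\theta+o(1)).
\]
\end{itemize}
\end{lem}
\begin{proof}
The solution $u$ lies above the solution with initial value $u_0\mathbf 1_{B_R}$, whose mass tends to $M$ as $R\to\infty$. So Lemma \ref{cpt} gives (i) and the lower bound in (iii).

Let $0<\vartheta<1$. Let $\Phi^{(1)}$ and $\Phi^{(2)}$ be the potentials of the solutions with initial values $u_0\mathbf 1_{B_R}/\vartheta$ and $u_0(1-\mathbf 1_{B_R})/(1-\vartheta)$. Since $z^p$ is convex, $\vartheta\Phi^{(1)}+(1-\vartheta)\Phi^{(2)}$ is a supersolution. By Lemma \ref{comp} it is at least $\Phi$. If $R$ is large, the second initial value has such a small mass that Lemma \ref{log} gives $\Phi^{(2)}\le e^{-N(\Lambda+1)S(t)}$ for large $t$. This proves (ii). Applying Lemma \ref{cpt} to $\Phi^{(1)}$ we also get $\phi\le(\mu-\vartheta\psi_*)_++o(1)$ in the region of (iii). Letting $\vartheta\to1$ proves (iii).

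The first formula in (iv) follows from (iii) and \eqref{dq} as in Lemma \ref{cpt}. For the second we write
\[
\phi(x,t)=\frac1{N\omega}\int\frac{|x|^N}{|x-x'|^N}u(x',t)\,dx',\qquad
\left|r\nabla_x\frac{|x|^N}{|x-x'|^N}\right|=\frac{N|x|^N|x'|}{|x-x'|^{n-1}}.
\]
The integral of the last kernel against $|x'|^{-n}dx'$ is a finite constant. With $s'=\log|x'|$, the kernel is at most $Ce^{-|s-s'|}$ for $|s-s'|\ge1$. So the set $|s-s'|\ge\sqrt{S}$ contributes $O(e^{-\sqrt S})=o(V_*^p)$ to $r\nabla_x\phi$. On the remaining annulus $u(x',t)=(1+o(1))V_*(s,t)^p|x'|^{-n}$. For the radial density equal to $|x'|^{-n}$ on this annulus, Newton's formula gives
\[
r\nabla_x\phi=\theta\, r^N\int_r^{re^{\sqrt S}}z^{1-n}\,dz=(N^{-1}+o(1))\theta.
\]
This proves (iv).
\end{proof}

We next show that after a positive time the outer region hardly depends on what happens in a fixed ball.

\begin{lem}\label{infl}
Let $t_0>0$, $R>0$ and $0<\kappa<\kappa'$. Let $Y_1$ be a subsolution and $Y_2$ a supersolution of \eqref{pot} in $r\ge R$, $t\ge t_0$, such that $Y_1\le Y_2$ at $t=t_0$ and $r^N(Y_1-Y_2)\le C_0t^{n/2}$. Suppose that
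\begin{equation}\label{hyp}
-r^N\partial_tY_1\ge(1-o(1))V_*\quad\mbox{as $s\to\infty$, uniformly in $s\ge\kappa S(t)$, $t\ge t_0$}.
\end{equation}
Then $r^N(Y_1-Y_2)(x,T)\le o(1/S(T))$ as $T\to\infty$, uniformly for $s\ge\kappa'S(T)$.
\end{lem}
\begin{proof}
Let $z=r^N(Y_1-Y_2)$ and $V_i=-r^N\partial_tY_i$. By convexity,
\[
\D z\ge V_2^p-V_1^p\ge pV_1^{p-1}z_t.
\]
For $t_0\le t\le T$ put
\[
\Sigma(t)=\kappa S(T)(t/T)^{1+1/N},\qquad j=T^{1/(2N)},\qquad b=C_0T^{n/2}(\Sigma(t)/s)^j.
\]
Then $\Sigma(t)\ge\kappa S(t)$ and $\Sigma(t)\ge cT^{1/N}$. Note that $pV_*^{p-1}=Nt/s$. So for large $T$ and $s\ge\Sigma(t)$,
\[
pV_1^{p-1}b_t\ge(N+1-o(1))\frac{jb}s>\Big(N+\frac{j+1}s\Big)\frac{jb}s=\D b.
\]
We have $z\le b$ for $t=t_0$ and for $s=\Sigma(t)$. If $z>b$ somewhere in the region $s\ge\Sigma(t)$, $t_0\le t\le T$, then $r^{-N}(z-b)$ attains a positive maximum there. At that point $\D z\le\D b$ and $z_t\ge b_t$, contrary to the two inequalities above. Hence $z\le C_0T^{n/2}(\kappa/\kappa')^j$ for $t=T$ and $s\ge\kappa'S(T)$.
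\end{proof}

\section{Exact decay rate of the forward profiles}

Here we apply the method of \cite{H} to the profiles which describe $u$ for small $t$. In terms of $v=r^{-n}g(\log r)^p$, the function $h$ below is a negative multiple of $v+\frac{1-m}2rv'$, and $X=N^2/(nr^2v^{1-m})$.

\begin{lem}\label{ode}
Let $\nu\ge0$ and let $\chi$ be continuous, positive and bounded. Suppose that for large $\xi$ the function $\xi^{N/2}g(\xi)$ lies between two positive constants and
\[
g''-Ng'-\nu(g^p)'=\frac n2\chi g^p.
\]
Then $0<-g'\le Cg/\xi$ for large $\xi$. If $\chi=1+O(\xi^{-2})$, then $X=(a/g)^{2/N}$ satisfies
\begin{equation}\label{exp}
X(\xi)=\xi-\Big(\frac n{2N}+\nu\Big)\log\xi-c+o(1)\quad\mbox{as }\xi\to\infty
\end{equation}
for some constant $c$.
\end{lem}
\begin{proof}
Let $h=-g'$ and $J=\exp(-N\xi-\nu p\int^\xi g^{p-1})$. Then $(Jh)'=-\frac n2J\chi g^p$, so $Jh$ has a finite limit at infinity. The limit is zero, because otherwise $g$ would be unbounded. Hence
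\[
0<h(\xi)=\frac n2\int_\xi^\infty\frac{J(z)}{J(\xi)}\chi g^p\,dz\le C\xi^{-n/2},
\]
which is the first assertion. It follows that $q=X'=2Xh/(Ng)$ is bounded. Moreover $q$ satisfies \eqref{q} with the term $-N$ on the right replaced by $-N\chi$. Using the integrating factor $e^{-N\xi}$,
\[
q(\xi)=\int_0^\infty e^{-Nz}\Big[N\chi-\frac qX\Big(\frac n2q+N\nu\Big)\Big](\xi+z)\,dz.
\]
Since $X$ is comparable to $\xi$, this gives $q=1+O(1/\xi)$ and then $X=\xi+O(\log\xi)$. Inserting these into the same formula,
\[
q=1-\Big(\frac n{2N}+\nu\Big)\frac1\xi+O(\xi^{-2}\log\xi),
\]
and \eqref{exp} follows by integration.
\end{proof}

\begin{thm}\label{cap}
Let $u_0=0$ outside $B_R$ and let $E=\{u_0>0\}$. For $r>R$ the limit $v_E=\lim_{t\to0}t^{-n/2}u$ exists, depends only on $E$, and is a positive smooth solution of $\Delta v^m=\frac n2v$. There is a constant $\rho(E)>0$ such that
\begin{equation}\label{rho}
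\frac{N^2}{n|x|^2v_E(x)^{1-m}}=\log\frac{|x|}{\rho(E)}-\frac n{2N}\log\log|x|+o(1)\quad\mbox{as }|x|\to\infty.
\end{equation}
The set function $\rho$ is nondecreasing and invariant under rigid motions, and $\rho(\lambda E)=\lambda\rho(E)$ for $\lambda>0$.
\end{thm}
\begin{proof}
The limit exists and is locally bounded by (F2) and \eqref{sup}. Let $w=v_E^m$. As $t\to0$, the function $t^{-n/2}(\Phi_0-\Phi)$ increases to $\frac2nw$, and its Laplacian $t^{-n/2}u$ increases to $v_E$. By elliptic estimates,
\begin{equation}\label{early}
t^{-n/2}(\Phi_0-\Phi)\to\tfrac2nw\quad\mbox{locally uniformly in }r>R,
\end{equation}
and $w$ is a smooth solution of $\Delta w=\frac n2w^p$.

By Lemma \ref{cpt}, $r^Nw\sim as^{-N/2}$. Let a bar denote the spherical mean. Then $g(s)=r^N\overline w$ satisfies the equation of Lemma \ref{ode} with $\nu=0$ and $\chi=\overline{w^p}/\overline w^{\,p}\to1$. The first part of that lemma gives $|\overline w'|\le C\overline w/r$. By (F4), $\overline w(r+2R)\le w\le\overline w(r-2R)$ for large $r$. Hence $w=(1+O(1/r))\overline w$ and $\chi=1+O(e^{-s})$. Now \eqref{exp} gives \eqref{rho} with $\rho(E)=e^c$.

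Let $\check u$ be a solution with bounded initial value $\check u_0$ vanishing almost everywhere outside $E$. The solution with initial value $\min(\check u_0,\lambda^{n/2}u_0)$ is at most $\lambda^{n/2}u(x,t/\lambda)\le t^{n/2}v_E$. Letting $\lambda\to\infty$ gives $\check u\le t^{n/2}v_E$. Thus $v_E$ depends only on $E$ and is nondecreasing in $E$, and the same holds for $\rho(E)$. The remaining properties follow from \eqref{rho}, since the equation is invariant under rigid motions and under $u\mapsto\lambda^nu(\lambda x,t)$.
\end{proof}

\begin{lem}\label{pow}
Let $k>0$, $K>0$ and $\nu=n/(2k)$. There is a positive smooth solution $u_K$ of $u_t=\Delta u^m$ in $x\ne0$, $t>0$, which tends to $Kr^{-n-k}$ locally uniformly as $t\to0$, such that
\[
r^N\int_0^tu_K^m\,dt=t^{n/2}G(\xi),\qquad\xi=s+\nu\log t-\frac1k\log K.
\]
The function $G$ depends only on $n$ and $k$, is bounded on every half line $[\xi_1,\infty)$, and for some constant $c'=c'(n,k)$,
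\[
G(\xi)=\frac{2a}n\Big(\xi-\Big(\frac n{2N}+\nu\Big)\log\xi-c'+o(1)\Big)^{-N/2}\quad\mbox{as }\xi\to\infty.
\]
\end{lem}
\begin{proof}
Define $X_0(z)$ by $\nu\log X_0+C_1X_0=z-z_0$, where $C_1=1+k/N$. Its derivative $q=X_0/(\nu+C_1X_0)$ satisfies $q'>0$, $q/X_0\le1/\nu$ and $1-\nu q/X_0=C_1q$. So \eqref{ans} with $X=X_0$ is a supersolution. For a suitable $z_0$ it is at least $Kr^{-n-k}$, and it tends to this function as $t\to0$. Hence the solutions with initial values $\min(j,Kr^{-n-k})$ increase, as $j\to\infty$, to a positive smooth radial solution $u_K$ with the stated initial value.

By uniqueness for the truncated data,
\[
\lambda^{n/2}u_K(x,t/\lambda)=u_{\lambda^{n/2}K}(x,t),\qquad\lambda^nu_K(\lambda x,t)=u_{\lambda^{-k}K}(x,t).
\]
Therefore $r^Nu_K^m=t^{N/2}g(\xi)$ with $g$ independent of $K$. By the supersolution and Lemma \ref{outer}(i), Lemma \ref{ode} applies to $g$ with $\chi=1$. The supersolution also gives $g(\xi)\le C(1+e^{-N\xi/(2\nu)})$ on $\R$. Thus the integrand in
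\[
G(\xi)=\int_0^1z^{N/2}g(\xi+\nu\log z)\,dz
\]
is bounded for $\xi\ge\xi_1$, and the set $|\log z|\ge\xi^{1/4}$ contributes $O(e^{-\xi^{1/4}})$. Elsewhere \eqref{exp} gives $X(\xi+\nu\log z)=X(\xi)+\nu\log z+o(1)$. A first order Taylor expansion now yields $G=\frac{2a}n(X(\xi)-2\nu/n+o(1))^{-N/2}$.
\end{proof}

\section{Convergence to the eternal solution}

We now prove \eqref{prof} and \eqref{rel}. Let
\[
H(z)=\int_{-\infty}^{z+\gamma_n}(1+e^{-2\zeta})^{-N/2}\,d\zeta.
\]
Up to a translation, $H'$ is $(r^2v^{1-m})^{N/2}$ for $v=(1+r^2)^{-n/2}$, as a function of $\log r$. The positivity of $v+\frac{1-m}2rv'$ takes the form
\begin{equation}\label{H}
H''=N(H'-(H')^p)>0.
\end{equation}
Substituting $(1+e^{-2\zeta})^{-1}$ as the variable of integration, we see that $\gamma_n$ is the constant for which $H(z)-z\to0$ as $z\to\infty$. Hence $H(z)-z_+$ is positive and bounded, and it tends to $0$ as $|z|\to\infty$. For $z\le0$, $H(z)$ is comparable to $e^{Nz}$.

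For functions $f(\xi,\theta,\tau)$ with $f_\tau<0$ we put
\[
\PP[f]=f_{\xi\xi}-Nf_\xi+\Delta_\theta f+N(-f_\tau)^p.
\]

\begin{lem}\label{chain}
For any constant $\vartheta>0$,
\[
\PP\big[\vartheta^{-1}H(\vartheta f)\big]=H'(\vartheta f)\,\PP[f]+H''(\vartheta f)\big(\vartheta(f_\xi^2+|\nabla_\theta f|^2)-(-f_\tau)^p\big).
\]
\end{lem}
\begin{proof}
Apply the chain rule and use $N(H')^p=NH'-H''$.
\end{proof}

\begin{thm}\label{main}
Let $0\le u_0\in L^1\cap L^\infty$ with $M>0$. There is a function $\ell(t)$ with $\log\ell(t)\sim S(t)$ such that \eqref{prof} holds, and \eqref{rel} holds uniformly in $|x|\le\ell(t)^\Lambda$ for any $\Lambda>1$.
\end{thm}
\begin{proof}
\noindent\underline{\bf Step 1}: A solution with twice the mass.

Fix $t_0>0$ and a radial function $0\le u_1\in C_0^\infty(B_1)$ of mass $M$. Let $\tilde u$ be the solution for $t\ge t_0$ with $\tilde u(\cdot,t_0)=u(\cdot,t_0)+u_1$, and let $\tilde\Phi$ be its potential. For $r\ge1$ set
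\[
Y=\tilde\Phi-\mu r^{-N},\qquad y=r^NY.
\]
Then $Y$ solves \eqref{pot} and $Y=\Phi$ at $t=t_0$. Since $\tilde u\ge u$, we have $Y_t\le\Phi_t$ and $\tilde\Phi\ge\Phi$. So $0\le\phi-y\le\mu$. By Lemma \ref{outer}(i) and Lemma \ref{infl}, for every $\kappa'>1$,
\begin{equation}\label{close}
0\le\phi-y\le o(1/S(t))\quad\mbox{uniformly for }s\ge\kappa'S(t).
\end{equation}
Doubling the mass multiplies $S$ by $2^{-2/N}$. Fix $\kappa_1\in(2^{-2/N},1)$. Apply Lemma \ref{outer} to $u$ and to $\tilde u(\cdot,t_0+\cdot)$. As $t\to\infty$ we get, uniformly for $\kappa_1S(t)\le s\le2S(t)$,
\begin{equation}\label{y}
\begin{gathered}
y=\mu-\psi_*+o(1),\qquad\phi=y_++o(1),\\
-y_t=(1+o(1))V_*,\qquad r\nabla_xy=N^{-1}V_*^p(\theta+o(1)).
\end{gathered}
\end{equation}
Fix a direction $\theta_0$. For large $t$ the function $y(\cdot,\theta_0,t)$ has exactly one zero $\sigma(t)$ in this interval, and $\sigma(t)\sim S(t)$. We define
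\begin{equation}\label{l}
\ell(t)=e^{\sigma(t)-\gamma_n}.
\end{equation}

\noindent\underline{\bf Step 2}: Rescaling.

Choose a small $\ve\in(0,1/(4n))$, then $\lambda>0$ small compared with $\ve$, and then $\eta>0$ small compared with $\lambda^2$. Let $T\to\infty$. Constants in $O(\cdot)$ will depend only on $n$. Put
\[
\xi=s-S(T),\quad\tau=S'(T)(t-T),\quad\hat\phi=\frac{N\phi}{A(T)},\quad\hat y=\frac{Ny}{A(T)},\quad L=\eta S(T),
\]
and $\xi_T=\sigma(T)-S(T)=o(L)$. By \eqref{AS}, $\PP[\hat\phi]=\PP[\hat y]=0$. Consider
\[
Q=\{|\xi|\le2L,\ \theta\in S^{n-1},\ |\tau|\le L\}.
\]
In $Q$ we have $s-S(t)=\xi-\tau+O(\eta L)$. Since $A(T)$ is a constant multiple of $1/S(T)$, \eqref{y} gives in $Q$
\begin{equation}\label{yQ}
\begin{gathered}
|\hat y_\xi-1|+|\hat y_\tau+1|+|\nabla_\theta\hat y|=O(\eta),\qquad\hat y=\xi-\tau+O(\eta L),\\
\hat y_+\le\hat\phi\le\hat y_++o(L).
\end{gathered}
\end{equation}
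By Lemma \ref{log},
\begin{equation}\label{small}
\hat\phi\le\exp\big(N(s-S(t))+o(L)\big)\quad\forall s\in\R,\ |\tau|\le L.
\end{equation}

\noindent\underline{\bf Step 3}: Barriers.

Let $b=(1+m)/2$, $d=(1-b)/2$, and
\[
\zeta=b\tau-\xi-dL,\qquad\Theta(\zeta)=\lambda\log(1+e^{\lambda\zeta}),\qquad f^\pm=\hat y\pm(\Theta+\ve).
\]
Then $\Theta\ge\lambda^2\zeta$, $0<\Theta'<\lambda^2$ and $0<\Theta''<\lambda\Theta'$. By \eqref{yQ},
\begin{align*}
\PP[f^\pm]&=\pm(\Theta''+N\Theta')+N\big[(-\hat y_\tau\mp b\Theta')^p-(-\hat y_\tau)^p\big]\\
&=\mp N\Theta'\,(pb-1+O(\lambda)).
\end{align*}
Since $pb>1$, we have $\PP[f^+]<0<\PP[f^-]$. Put
\[
F^+=\frac{H((1-\ve)f^+)}{1-\ve},\qquad F^-=\frac{H((1+\ve)f^-)}{1+\ve}-\ve.
\]
The factor of $H''$ in Lemma \ref{chain} equals $\mp\ve+O(\lambda^2)$. So by \eqref{H}, $\PP[F^+]<0<\PP[F^-]$ in $Q$. We claim that
\begin{equation}\label{sand}
F^-\le\hat\phi\le F^+\quad\mbox{in }Q.
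\end{equation}
The differential inequalities are strict, so neither $\hat\phi-F^+$ nor $F^--\hat\phi$ can attain its maximum away from the parabolic boundary of $Q$. Every point of that boundary satisfies $\xi-\tau\ge dL/2$ or $\zeta\ge dL/2$. Indeed the first holds for $\xi=2L$, the second holds for $\xi=-2L$, and $\zeta+\xi-\tau=dL$ for $\tau=-L$.

Suppose $\xi-\tau\ge dL/2$. Then $s-S(t)\ge dL/4$ and $\hat y\ge dL/4$. By \eqref{close}, $\hat y\le\hat\phi\le\hat y+o(1)$. On the other hand $F^+\ge f^+\ge\hat y+\ve$ and $F^-\le\hat y+o(1)-\ve$. So \eqref{sand} holds at such points.

Suppose $\zeta\ge dL/2$. Then $\Theta\ge2\Gamma$, where $\Gamma=\lambda^2dL/4\to\infty$. If $\hat y\ge-\Gamma$, then $F^+\ge\hat y_++\Gamma\ge\hat\phi$ by \eqref{yQ}. If $\hat y<-\Gamma$, then by \eqref{small} and the choice of $\eta$,
\[
F^+\ge H(\hat y+\Gamma)\ge ce^{N\hat y+N\Gamma}\ge e^{N\hat y+O(\eta L)}\ge\hat\phi.
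\]
If $\hat y\ge\Gamma$, then $F^-\le(\hat y-2\Gamma)_++C\le\hat y\le\hat\phi$. If $\hat y<\Gamma$, then $F^-\le H(-\Gamma)-\ve<0<\hat\phi$. This proves \eqref{sand}.

\noindent\underline{\bf Step 4}: The inner region.

When $\xi-\xi_T$ and $\tau$ stay bounded, $\Theta\to0$, and $\hat y-(\xi-\xi_T-\tau)\to0$ by \eqref{y}. Since $\ve$ is arbitrary, \eqref{sand} shows that $\hat\phi-H(\xi-\xi_T-\tau)\to0$ uniformly on such sets. Let $\ell=\ell(T)$ and
\[
\hat\Phi(z,\tau)=\frac{N\ell^N}{A(T)}\Phi(\ell z,t)=|z|^{-N}\hat\phi,\qquad\hat u(z,\tau)=\frac{\ell^n}{A(T)}u(\ell z,t).
\]
Then $-\Delta\hat\Phi=N\hat u$ and $\hat\Phi_\tau=-\hat u^m$. By \eqref{l}, we have shown that
\begin{equation}\label{lim}
\hat\Phi(z,\tau)\to\int_\tau^\infty(e^{2\tau'}+|z|^2)^{-N/2}\,d\tau'
\end{equation}
locally uniformly in $z\ne0$, $\tau\in\R$.

We next exclude concentration at $z=0$. For $|\tau|\le2$ and $\xi\le\xi_T$ we have
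\[
\hat\phi\le Ce^{N(1-2\ve)(\xi-\xi_T)}.
\]
For $\xi\ge-2L$ this follows from \eqref{sand} and $f^+_\xi\ge1-\ve$. For $\xi\le-2L$ it follows from \eqref{small}. Hence $\hat\Phi\le C|z|^{-2\ve N}$ in a fixed ball about the origin. By \eqref{dq}, $\hat u\le C|z|^{-2\ve n}\le C|z|^{-1/2}$ in this ball for $|\tau|\le1$. So $\hat\Phi(\cdot,\tau)$ is bounded in $C^1$ on a smaller ball, and \eqref{lim} holds locally uniformly in $z\in\R^n$ for each $|\tau|\le1$. Apply \eqref{dq} on short $\tau$-intervals on either side of $\tau=0$. The factors $(t_2/t_1)^{N/2}$ tend to $1$, and we obtain
\begin{equation}\label{inner}
\hat u(z,0)\to(1+|z|^2)^{-n/2}\quad\mbox{locally uniformly in }\R^n.
\end{equation}

\noindent\underline{\bf Step 5}: The remaining regions.

Let $\Lambda_1$ be large, depending on $\ve$. For $\xi_T+\Lambda_1\le\xi\le2L$ and $|\tau|\le1$ we have $\Theta\to0$ and $\hat y\ge\Lambda_1/2$. So \eqref{yQ} and \eqref{sand} give $0\le\hat\phi-\hat y\le2\ve$ there. By \eqref{dq} on the $\tau$-intervals $[-1,0]$ and $[0,1]$,
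\[
r^nu(x,T)=(1+O(\ve))A(T)\quad\mbox{for }\xi_T+\Lambda_1\le\xi\le2L.
\]
For $\xi\ge2L$ and $|x|\le\ell^\Lambda$, Lemma \ref{outer}(iv) gives $r^nu=(1+o(1))(N^2T/(ns))^{n/2}$. Since $A(T)=(N^2T/(nS(T)))^{n/2}$, these two estimates and \eqref{inner} prove \eqref{rel} in $|x|\le\ell^\Lambda$.

Finally $u^m(x,T)\le C\Phi(x,T/2)/T$ by \eqref{dq}. So Lemma \ref{outer}(ii) gives $u(x,T)\le C\ell^{-2n}=o(A(T)\ell^{-n})$ for $|x|\ge\ell^2$. Together with \eqref{rel} this proves \eqref{prof}.
\end{proof}

\section{Exact decay rate as $t\to\infty$}

It remains to locate the zero $\sigma(t)$ of $y$ up to an error $o(1)$. By \eqref{prof},
\begin{equation}\label{max}
\|u(\cdot,t)\|_\infty\sim A(t)\ell(t)^{-n}.
\end{equation}
In particular, a different choice of $t_0$ in the proof of Theorem \ref{main} changes $\sigma(t)$ only by $o(1)$.

\begin{thm}\label{exact}
Let $0\le u_0\in L^1\cap L^\infty$ with $M>0$.
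\begin{itemize}
\item[(i)] If $u_0$ has compact support, then \eqref{rate} holds with $\rho=\rho(\{u_0>0\})$, and \eqref{rel} holds uniformly on $\R^n$.
\item[(ii)] If $u_0$ satisfies \eqref{tail}, then \eqref{rate} holds with $\rho=c_{n,k}(KS(t)/M)^{1/k}$, where $c_{n,k}>0$ depends only on $n$ and $k$.
\end{itemize}
\end{thm}
\begin{proof}
In both cases $r^N\Phi_0=\mu+O(r^{-\delta})$ for some $\delta>0$. Fix $\ve>0$. We first construct functions $Y^\pm=\Phi_0-r^{-N}\psi^\pm$ and numbers $R>1$, $t_0>0$ with the following properties.
\begin{itemize}
\item[(a)] $Y^-$ is a subsolution and $Y^+$ is a supersolution of \eqref{pot} in $r\ge R$, $t>0$, and both equal $\Phi_0$ at $t=0$.
\item[(b)] $Y^-\le\Phi\le Y^+$ for $r=R$, $0\le t\le t_0$.
\item[(c)] $0\le\psi^\pm\le C(1+t)^{n/2}$ for $r\ge R$, and $Y^-$ satisfies \eqref{hyp} for every $\kappa>0$.
\item[(d)] If $t\to\infty$ and $s\sim S=S(t)$, then
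\[
\psi^\pm=\mu S^{N/2}\Big(s-\frac n{2N}\log S-\log\rho\pm\ve+o(1)\Big)^{-N/2}.
\]
\end{itemize}

\noindent\underline{\bf Case 1}: $u_0$ has compact support.

Let $w=v_E^m$ and $w^\pm(x)=e^{\pm N\ve}w(e^{\pm\ve}x)$. These functions solve $\Delta w=\frac n2w^p$ for large $r$. Put $\psi^\pm=\frac2nt^{n/2}r^Nw^\pm$. Then $Y^\pm$ solve \eqref{pot} for large $r$, and (c) and (d) follow from \eqref{rho}. Also by \eqref{rho}, $w^+<w<w^-$ on $r=R$ when $R$ is large. So \eqref{early} gives (b) for small $t_0$.

\noindent\underline{\bf Case 2}: $u_0$ satisfies \eqref{tail}.

Let $K^\pm=Ke^{\mp k\ve}$ and $\psi^\pm=r^N\int_0^tu_{K^\pm}^m\,dt$. Then
\[
\Delta Y^\pm+(-Y^\pm_t)^p=K^\pm r^{-n-k}-u_0,
\]
which gives (a) for large $R$. For large $R$ the function $u_0$ lies between two bounded continuous functions equal to $Ke^{\pm k\ve/2}r^{-n-k}$ in $r\ge R/2$. So by (F1), $u_{K^+}\le u\le u_{K^-}$ on $r=R$ for small $t$, and (b) follows. Property (c) follows from Lemma \ref{pow} and from $g(\xi)\sim a\xi^{-N/2}$ in its proof. Since $(S/t)^{n/2}$ is a dimensional constant times $S/M$,
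\[
\nu\log(S/t)+\frac1k\log K=\frac1k\log\frac{KS}M+\mbox{a constant depending on $n$ and $k$}.
\]
Thus Lemma \ref{pow} gives (d) with $\rho$ as in (ii).

\smallskip
The rest of the proof is the same in both cases. By Lemma \ref{comp}, $Y^-\le\Phi\le Y^+$ for $r\ge R$ at $t=t_0$. Construct $\tilde u$ and $Y$ as in Step 1 of the proof of Theorem \ref{main} with this $t_0$. Then $Y^-\le Y\le Y^+$ at $t=t_0$, and $-\mu\le y\le r^N\Phi_0\le C$.

Fix $\kappa\in(2^{-2/N},1)$. We check that $Y$ satisfies \eqref{hyp}. For any $t_1>t_0$, the bound for $t\le t_1$ follows from $\tilde u\ge u$ and Lemma \ref{outer}(i). For $t\ge t_1$ the same lemma, applied to $\tilde u(\cdot,t_0+\cdot)$, gives the bound up to the factor $(1-t_0/t_1)^{N/2}$. Since $t_1$ is arbitrary, \eqref{hyp} holds.

We may therefore apply Lemma \ref{infl} to the pairs $(Y^-,Y)$ and $(Y,Y^+)$ with $\kappa<\kappa'<1$. At the point $(\sigma(t),\theta_0,t)$, where $y=0$, it gives
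\[
\psi^+-o(1/S)\le\mu\le\psi^-+o(1/S).
\]
By (d),
\[
\limsup_{t\to\infty}\Big|\sigma(t)-S-\frac n{2N}\log S-\log\rho\Big|\le\ve.
\]
The left hand side does not depend on $t_0$, so it is zero. Now \eqref{rate} follows from \eqref{l} and \eqref{max}. In case (i), Lemma \ref{cpt} extends \eqref{rel} to $|x|\ge\ell(t)^2$.
\end{proof}

Combining Theorem \ref{exact}(i) with (F3) and $\rho(B_R)=R\rho(B_1)$, we obtain the optimal large time bound for the whole class of bounded integrable data.

\begin{cor}
For every $0\le u_0\in L^1\cap L^\infty$ with $M>0$,
\[
\limsup_{t\to\infty}S(t)^{1+\frac{n^2}{2(n-2)}}e^{nS(t)}\|u(\cdot,t)\|_\infty\le\frac{(n-2)e^{n\gamma_n}}{2n\,\rho(B_1)^n}\,\|u_0\|_\infty.
\]
Equality holds when $u_0$ is a multiple of the characteristic function of a ball.
\end{cor}

\end{document}
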